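\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Llarull's theorem for nonspin manifolds]
{A short proof of Llarull's theorem for nonspin manifolds}
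\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the rigidity theorems of Llarull and Listing for
nonspin manifolds of any dimension, first obtained by Wang, Wang, Xie and Zhu.
The proof uses ordinary $\mu$-bubbles and a vector-valued potential. From
geometric measure theory it needs only the classical existence and interior
regularity of minimizers.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is a short proof of Llarull's rigidity theorem that does
not use a spin structure. Llarull \cite{Llarull} showed that a closed spin
manifold which is at least as large as the round sphere, and has at least its
scalar curvature, is the round sphere. Listing \cite{Listing} found a
scale-invariant form of this statement. Both worked with twisted Dirac
operators. The spin hypothesis was recently removed by Wang--Wang--Xie--Zhu
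\cite{WWXZ}, and their result is the main theorem that we reprove.

\begin{theorem}\label{thm:llarull}
Let $(M^n,g)$, $n\geq2$, be a closed connected oriented Riemannian manifold
with $\Sc(g)\geq n(n-1)$. Then every smooth $1$-Lipschitz map of nonzero degree
from $M$ to the unit sphere $\sph^n$ is an isometry.
\end{theorem}

We obtain it from Listing's form, whose nonspin case is also due to
\cite{WWXZ}. Below, $\|\cdot\|$ is the operator norm and $\|\cdot\|_\tr$ is the
trace norm, that is, the sum of the singular values.

\begin{theorem}\label{thm:listing}
Let $(M^n,g)$, $n\geq2$, be a closed connected oriented Riemannian manifold and
$F\colon M\to\sph^n$ a smooth map of nonzero degree. If
$\Sc(g)\geq n(n-1)\|dF\|^2$, then $F\colon(M,cg)\to\sph^n$ is an isometry for
some constant $c>0$.
\end{theorem}

The four-dimensional case of Theorem~\ref{thm:llarull} was settled by
Cecchini--Wang--Xie--Zhu \cite{CWXZ}. Following a proposal of Gromov
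\cite{Gromov}, Wang--Wang--Zhu \cite{WWZ} then developed a Schoen--Yau descent
\cite{SY} for scalar-mean comparison, based on capillary hypersurfaces. In
\cite{WWXZ} this descent is carried out in all dimensions by the conformal
blow-up method of \cite{BHHSZ,BW,BZ}; see also \cite{WX}. That proof needs the
boundary regularity of capillary minimizers, an Assouad dimension bound for
their singular sets, heat kernel and Green function estimates on the singular
hypersurface, and a modification of the boundary map near the blown-up ends.

None of these is used here. We replace the boundary map by a potential
$h\colon N^m\to\R^m$ in the interior, and run the induction on the inequality
\begin{equation}\label{eq:intro}
\Sc-2\Delta f-|\nabla f|^2+|h|^2-2\|dh\|_\tr>0.
\end{equation}
An ordinary $\mu$-bubble whose weighted mean curvature is the last component of
$h$ inherits \eqref{eq:intro}, with the other $m-1$ components as its potential.
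If the bubble has singularities, we multiply the new potential by an explicit
function that becomes infinite before the singular set is reached. The metric
and the zeros of the potential are unaffected, and Federer's bound on the
Hausdorff dimension is all that we need to know about the singular set.

Several ingredients come from earlier work. The passage from spheres to
scalar-mean comparison in Section~\ref{sec:reduction} is adapted from
\cite[Section~2]{WWXZ}, and the splitting \eqref{eq:split} of the trace norm is
used in \cite[Section~4.2]{WWXZ}. For the trace norm in the spin setting, see
\cite{Brendle}. The expression \eqref{eq:intro} is suggested by the
Weitzenb\"ock formula for Callias operators \cite{CZ}, in particular those with
vector-valued potential in \cite{WXY}. The closest descent argument is Bi's proof
of the weighted cube inequality \cite{Bi}, which builds on \cite{OAI}. It carries
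$m$ scalar potentials, each with its own differential inequality, down to
dimension one, and shields the singular sets (compare \cite{LUY}) by making these
potentials infinite there. We follow that plan. What we add is the coupled
inequality \eqref{eq:intro}, its use in place of a capillary boundary condition,
and the cutoff of Section~\ref{sec:singular}, which avoids the stratification and
the Sobolev inequality used in \cite{Bi}.

Section~\ref{sec:reduction} derives Theorems~\ref{thm:llarull}
and~\ref{thm:listing} from a scalar-mean comparison on compact manifolds.
Section~\ref{sec:weighted} derives this comparison from a statement about
\eqref{eq:intro}, and proves that statement in dimension one.
Section~\ref{sec:descent} contains the inductive step, except for one lemma,
which is proved in Section~\ref{sec:singular}. All manifolds are smooth and
oriented. Mean curvature is taken with respect to the outward normal and is
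positive for Euclidean balls.

\section{Reduction to a compact trace comparison}\label{sec:reduction}

The following is the compact case of \cite[Theorem~2.1]{WWXZ}. We prove it in
Sections~\ref{sec:weighted}--\ref{sec:singular}. The boundary may be
disconnected, in which case degrees are summed over its components.

\begin{theorem}\label{thm:trace}
Let $(W^m,g)$, $m\geq2$, be a compact manifold with boundary and
$\Phi\colon\partial W\to\sph^{m-1}$ a smooth map. If $\Sc>0$ on $W$ and
$H>\|d\Phi\|_\tr$ on $\partial W$, then $\deg\Phi=0$.
\end{theorem}

\subsection{From pointwise comparison to spectral comparison}

\begin{lemma}\label{lem:spectral}
Let $(W^m,g)$, $m\geq3$, be compact and connected, and let
$\Phi\colon\partial W\to\sph^{m-1}$ be smooth with $\deg\Phi\neq0$. Put
$\gamma=\frac{4(m-1)}{m-2}$. Then some nonzero $\varphi\in H^1(W)$ satisfies
\[
Q(\varphi):=\int_W\bigl(\gamma|\nabla\varphi|^2+\Sc\,\varphi^2\bigr)
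+2\int_{\partial W}\bigl(H-\|d\Phi\|_\tr\bigr)\varphi^2\leq0.
\]
\end{lemma}

\begin{proof}
Suppose that $Q$ is positive definite. The maps from $H^1(W)$ to $L^2(W)$ and
$L^2(\partial W)$ are compact, so $Q$ is coercive on $H^1(W)$. It therefore stays
coercive when $\|d\Phi\|_\tr$ is replaced by a sufficiently close smooth function
$\beta>\|d\Phi\|_\tr$. The first eigenfunction $u>0$ of the new form satisfies
\[
-\gamma\Delta u+\Sc\,u=\lambda u\ \text{ on }W,\qquad
\tfrac\gamma2\,\partial_\nu u+(H-\beta)u=0\ \text{ on }\partial W,
\]
with $\lambda>0$. The metric $\hat g=u^{4/(m-2)}g$ then has scalar curvature
$\lambda u^{-4/(m-2)}>0$ and boundary mean curvature
$u^{-2/(m-2)}\beta>\|d\Phi\|_{\tr,\hat g}$. This contradicts
Theorem~\ref{thm:trace}.
\end{proof}

\subsection{Deduction of rigidity on spheres}

\begin{proof}[Proof of Theorem~\ref{thm:listing}]
Put $\gamma=\frac{4n}{n-1}$ and $\kappa=\frac2\gamma\|dF\|_\tr$. Then
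\begin{equation}\label{eq:chain}
\gamma\kappa^2=\tfrac{n-1}{n}\|dF\|_\tr^2\leq n(n-1)\|dF\|^2\leq\Sc.
\end{equation}
In particular $\Sc\geq0$ and $\Sc\not\equiv0$, so $-\gamma\Delta+\Sc$ has
positive first eigenvalue on $M$.

Give $W_T=M\times[0,T]$ the product metric. Let $\Phi$ be $F$ on $M\times\{0\}$
and a constant map on $M\times\{T\}$. Lemma~\ref{lem:spectral} provides
$\varphi_T\neq0$ with
\begin{equation}\label{eq:cyl}
\int_{W_T}\bigl(\gamma|\nabla\varphi_T|^2+\Sc\,\varphi_T^2\bigr)
\leq\gamma\int_M\kappa\,\varphi_T(\cdot,0)^2.
\end{equation}
The left side is at least $c\|\varphi_T\|_{H^1(W_T)}^2$, with $c>0$ independent
of $T$. Normalize the right side to be $1$. Along a sequence $T\to\infty$, the
functions $\varphi_T$ converge weakly in $H^1$ on each bounded cylinder, and
their traces on $M\times\{0\}$ converge in $L^2$. The limit $\varphi$ is a
nonzero element of $H^1(W_\infty)$, where $W_\infty=M\times[0,\infty)$, and it
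satisfies \eqref{eq:cyl} with $T=\infty$. Since
$\int_M\kappa\,\varphi(\cdot,0)^2=-2\int_{W_\infty}\kappa\,\varphi\,\partial_t\varphi$,
this reads
\[
\int_{W_\infty}\Bigl(\gamma|\nabla^M\varphi|^2
+\gamma(\partial_t\varphi+\kappa\varphi)^2
+(\Sc-\gamma\kappa^2)\varphi^2\Bigr)\leq0.
\]
All three terms vanish. By the first, $\varphi$ depends only on $t$. By the
second, $\kappa$ is constant. By the third, equality holds throughout
\eqref{eq:chain}. Hence all singular values of $dF$ equal one constant, which is
positive because $\deg F\neq0$. After a constant rescaling of $g$, the map $F$ is
a Riemannian covering of the simply connected manifold $\sph^n$, and so an
isometry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:llarull}]
Theorem~\ref{thm:listing} applies to such a map $F$ and gives
$F^*g_{\sph^n}=cg$. The Lipschitz bound forces $c\leq1$, and
$\Sc(g)=cn(n-1)$ forces $c\geq1$.
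\end{proof}

\section{Weighted formulation with a vector potential}\label{sec:weighted}

Let $(N^m,g)$ be a Riemannian manifold. For smooth $f\colon N\to\R$ and
$h\colon N\to\R^m$, write $\Delta_f=\Delta+\langle\nabla f,\nabla\,\cdot\,\rangle$
and
\[
\Sc_f=\Sc-2\Delta f-|\nabla f|^2,\qquad
\cP(f,h)=\Sc_f+|h|^2-2\|dh\|_\tr.
\]
Here $\Sc_f$ is Perelman's scalar curvature \cite{Perelman} for the weight $e^f$.
The borderline example is $\R^m$ with $f=-|x|^2/2$ and $h=x$, where $\cP=0$.

We need two properties of the trace norm. By the triangle inequality, any
function $\lambda\geq0$ satisfies
\begin{equation}\label{eq:leibniz}
\|d(\lambda h)\|_\tr\leq\lambda\|dh\|_\tr+|h|\,|d\lambda|.
\end{equation}
Next, write $h=(\bar h,k)$ with values in $\R^{m-1}\times\R$, and let $\nu$ be a
unit tangent vector. Then
\begin{equation}\label{eq:split}
\|dh\|_\tr\geq\|d\bar h|_{\nu^\perp}\|_\tr+|\nu(k)|.
\end{equation}
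Indeed, $\|L\|_\tr$ is the maximum of $\sum_i\langle Lu_i,e_i\rangle$ over
orthonormal bases $(u_i)$ and $(e_i)$. Take optimal bases for
$d\bar h|_{\nu^\perp}$ and complete them by $\nu$ and $(0,\pm1)$.

\begin{definition}\label{def:datum}
An \emph{$m$-datum} $(N,g,f,a,\eta)$ consists of a Riemannian $m$-manifold
$(N,g)$ without boundary, not necessarily complete or connected, and smooth maps
$f\colon N\to\R$, $a\colon N\to\R^m$, $\eta\colon N\to[0,\infty)$, with $\eta$
compactly supported. On $X=\{\eta>0\}$ and its frontier $\partial X$ we require
\[
\cP(f,a/\eta^2)>0\ \text{ on }X,\qquad a\neq0\ \text{ on }\partial X.
\]
The \emph{degree} of the datum is the Brouwer degree $\deg(a,X,0)$, that is, the
signed number of preimages in $X$ of a small regular value of $a$.
\end{definition}

\begin{theorem}\label{thm:potential}
For every $m\geq1$, every $m$-datum has degree zero.
\end{theorem}

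\begin{lemma}\label{lem:collar}
Theorem~\ref{thm:potential} implies Theorem~\ref{thm:trace}.
\end{lemma}

\begin{proof}
Let $s=\dist(\cdot,\partial W)$. Near $\partial W$, extend $\Phi$ to be constant
along normal geodesics, and extend $H$ as $-\Delta s$. Choose $s_0>0$ so that
both are smooth and $H>\|d\Phi\|_\tr$ on the collar $\{s\leq3s_0\}$. Let
$\chi=\chi(s)$ be smooth and nonincreasing, with $\chi=1$ for $s\leq s_0$ and
$\chi=0$ for $s\geq2s_0$. Let $\eta$ be a smooth function with compact support in
the interior $W^\circ$, with $0\leq\eta\leq1$ and $\eta=1$ for $s\geq s_0$. For
a constant $\Lambda>0$, put
\[
f=\Lambda\int_0^s\chi,\qquad a=\Lambda\chi\Phi.
\]
Outside the collar $f$ is constant and $a=0$, so $\cP(f,a/\eta^2)=\Sc>0$. In the
collar,
\[
\Sc_f=\Sc+2\Lambda|\chi'|+2\Lambda\chi H-\Lambda^2\chi^2.
\]
Where $s>s_0$, this and \eqref{eq:leibniz} give
$\cP(f,a/\eta^2)\geq\Sc+2\Lambda\chi(H-\|d\Phi\|_\tr)>0$. Where $s\leq s_0$ and
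$\eta>0$, they give
\[
\eta^4\,\cP(f,a/\eta^2)\geq\Lambda^2(1-\eta^4)+2\Lambda E,\qquad
E:=\eta^4H-\eta^2\|d\Phi\|_\tr-2\eta|d\eta|.
\]
At points where $\eta=1$ we have $d\eta=0$, and hence $E>0$. So $1-\eta^4$ has a
positive lower bound on the compact set $\{s\leq s_0,\ E\leq0\}$, and the right
side is positive once $\Lambda$ is large. Finally, $a=\Lambda\Phi$ on
$\{s\leq s_0\}$, which contains $W\setminus X$. Thus $(W^\circ,g,f,a,\eta)$ is an
$m$-datum of degree $\deg\Phi$.
\end{proof}

\begin{remark}\label{rem:complete}
The same construction gives the full statement of \cite[Theorem~2.1]{WWXZ}, in
which $W$ is complete, $\partial W$ is compact and $\Sc\geq\delta>0$. Take a
smooth proper function $\varrho\geq0$ with $|d\varrho|\leq1$, a unit vector
$e\in\R^m$, and smooth $\beta,\theta\colon\R\to[0,1]$. Let $\beta$ vanish on
$(-\infty,1]$ and equal $1$ on $[2,\infty)$, and let $\theta$ equal $1$ on
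$(-\infty,2]$ and vanish on $[3,\infty)$. For large $L$, redefine
$a=\beta(\varrho/L)e$ and $\eta=\theta(\varrho/L)$ on $\{\varrho\geq L\}$. There
$\eta^4\cP\geq\delta\eta^4+|a|^2-C/L\geq\min\{\delta,1\}-C/L>0$, and values off
the line $\R e$ acquire no new preimages. The rigidity of strictly convex
Euclidean domains is deduced from this comparison in \cite[Section~2.1]{WWXZ}. We
do not repeat that deduction.
\end{remark}

The induction starts in dimension one.

\begin{lemma}\label{lem:base}
Every $1$-datum has degree zero.
\end{lemma}

\begin{proof}
Otherwise some component of $X$ is an arc at whose endpoints $a$ has opposite
signs. Parametrize it by arclength so that $h=a/\eta^2$ runs from $+\infty$ to
$-\infty$. Since $f'$ is bounded, $f'-h$ runs from $-\infty$ to $+\infty$. At its
first zero we have $f'=h$ and $f''\geq h'$. There
$\cP(f,h)=-2f''-2|h'|\leq0$, a contradiction.
\end{proof}

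\section{Dimension reduction}\label{sec:descent}

Fix an $m$-datum $(N,g,f,a,\eta)$ with $m\geq2$, and write $a=(b,a_m)$, where $b$
takes values in $\R^{m-1}$. We construct an $(m-1)$-datum with the same degree up
to sign, in three steps.
\begin{enumerate}
\item We find a $\mu$-bubble on which the zeros of $b$ count the degree.
\item Its stability gives a lower bound for $\cP$ in dimension $m-1$.
\item We cut off its singular set without losing positivity.
\end{enumerate}

Only a neighborhood of $\overline X$ matters, so we may assume that $N$ is
closed. To arrange this, double a compact smooth domain whose interior contains
$\overline X$. Extend $g,f,a$ smoothly from a neighborhood of $\overline X$, and
extend $\eta$ by zero.

\subsection{Weighted $\mu$-bubble}

For $k\in C^\infty(N)$ and a set $\Omega\subset N$ of finite perimeter, let
\[
\Per(\Omega)=\int_{\partial^*\Omega}e^f,\qquad
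\cA_k(\Omega)=\Per(\Omega)-\int_\Omega ke^f.
\]
We use the following classical facts \cite{Federer,Maggi,Morgan}; note that
$\Per$ is the ordinary perimeter of the metric $e^{2f/(m-1)}g$. The functional
$\cA_k$ attains its minimum. After a change on a null set, a minimizer $\Omega$
is open and
\[
\partial\Omega=\overline{\partial^*\Omega}=\Sigma\sqcup S.
\]
Here $\Sigma$ is a smooth hypersurface, near which $\Omega$ is a smooth domain.
The set $S$ is compact. It is empty if $m\leq7$, and has Hausdorff dimension at
most $m-8$ otherwise.

\begin{lemma}\label{lem:bubble}
After adding a small constant vector to $b$, which does not change the degree, we
can find $c,\tau,\delta>0$, a function $k\in C^\infty(N)$ and a minimizer
$\Omega$ of $\cA_k$ with the following properties. Put
$V=\overline X\cap\{\eta\leq\tau\}$ and $\bar h=b/\eta^2$.
\begin{enumerate}
\item[(i)] On $V$ we have $|a|>2c$. A point of $V$ lies in $\Omega$ if
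$a_m\geq c$ there, and outside $\overline\Omega$ if $a_m\leq-c$ there. In
particular, $|b|>c$ on $V\cap\partial\Omega$.
\item[(ii)] $\cP(f,(\bar h,k))\geq\delta$ on $X\cap\partial\Omega$.
\item[(iii)] $b\neq0$ on $S$, and $0$ is a regular value of $b$ and of
$b|_\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $c>0$ with $|a|>2c$ on $\partial X$. For small $\tau$, the same holds on
$V$. For $0<t\leq\tau$, put
\[
k=\frac{a_m}{\eta^2+t^2},
\]
and let $\Omega$ minimize $\cA_k$. The constants $C$ below do not depend on
$\tau$ or $t$.

Let $p\in V$ with $a_m(p)\geq c$, let $B$ be the ball of radius $\tau$ about $p$,
and let $Z=\nabla\dist(p,\cdot)^2/(2\tau)$. For small $\tau$, the field $Z$ is
the outward unit normal on $\partial B$, and on $B$ we have $|Z|\leq1$,
$a_m\geq c/2$ and $\eta\leq C\tau$. Hence, for small $\tau$,
\[
e^{-f}\dv(e^fZ)\leq\frac C\tau<\frac{c}{C\tau^2}\leq k\quad\text{on }B.
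\]
By the submodularity of perimeter and the divergence theorem,
\[
\Per(\Omega\cup B)-\Per(\Omega)\leq\Per(B)-\Per(B\cap\Omega)
\leq\int_{B\setminus\Omega}\dv(e^fZ).
\]
So $\cA_k(\Omega\cup B)<\cA_k(\Omega)$ unless $B\setminus\Omega$ is null. It
follows that $B\subset\Omega$. The case $a_m(p)\leq-c$ is the same, because
$N\setminus\Omega$ minimizes $\cA_{-k}$. This proves (i).

On $X$ we have $\|d(\bar h,k)\|_\tr\leq C\eta^{-3}$. On
$V\cap X\cap\partial\Omega$, part (i) therefore gives
\[
\eta^4\,\cP(f,(\bar h,k))\geq|b|^2-C\eta\geq c^2-C\tau\geq c^2/2
\]
for small $\tau$. Now fix $\tau$. On the compact set $\{\eta\geq\tau\}$, the map
$(\bar h,k)$ converges in $C^1$ to $a/\eta^2$ as $t\to0$, so
$\cP(f,(\bar h,k))>0$ there for small $t$. Fix such a $t$. Then
$\eta^4\cP(f,(\bar h,k))$ has a positive lower bound on $X\cap\partial\Omega$.

The set $b(S)$ is null in $\R^{m-1}$. By Sard's theorem, there are arbitrarily
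small $y\notin b(S)$ that are regular values of $b$ and of $b|_\Sigma$. Replace
$b$ by $b-y$, keeping $k$ and $\Omega$. This achieves (iii) and preserves (i).
It changes $\eta^4\cP(f,(\bar h,k))$ by $O(|y|)$, uniformly on $X$. As $\eta$ is
bounded, (ii) follows.
\end{proof}

\begin{lemma}\label{lem:degree}
The map $b|_\Sigma$ has finitely many zeros in $\Sigma\cap X$, and their signed
number is $\pm\deg(a,X,0)$.
\end{lemma}

\begin{proof}
By (i) and (iii), the zeros of $b$ on $\overline X\cap\partial\Omega$ form a
compact discrete subset of $\Sigma\cap X$. By (iii), $\Gamma=b^{-1}(0)$ is a
closed oriented $1$-manifold that avoids $S$ and is transverse to $\Sigma$. The
components of $\Gamma\cap X$ are circles and arcs with endpoints in $\partial X$.
All but finitely many of them lie in $V$, and those contain no zero of $a_m$ and
no point of $\Sigma$.

Compute $\deg(a,X,0)$ at a small regular value of the form $(0,z)$. Up to an
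overall sign, it is the sum over the arcs of the change in the indicator function
of $\{a_m>0\}$ from the initial to the final point. Likewise, up to an overall
sign, the signed number of zeros of $b|_\Sigma$ in $X$ is the sum of the changes
in the indicator function of $\Omega$. At an endpoint we have $|a_m|>2c$, so the
two indicator functions agree there by (i).
\end{proof}

\subsection{Schoen--Yau estimate on the bubble}

A superscript $\Sigma$ refers to the induced metric on $\Sigma$ and to the
restrictions of functions.

\begin{lemma}\label{lem:SY}
On each relatively compact open subset $\Sigma'$ of $\Sigma$ there is a smooth
function $v>0$ such that
\[
\cP^\Sigma(f,\bar h)-2\,\frac{\Delta^\Sigma_fv}{v}\geq\delta
\quad\text{on }\Sigma'\cap X.
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the outward unit normal of $\Omega$ along $\Sigma$, and $\II$ the
second fundamental form. The first and second variations of $\cA_k$ give
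\begin{equation}\label{eq:variation}
H+\nu(f)=k,\qquad
\int_\Sigma\bigl(|\nabla^\Sigma\varphi|^2-q\varphi^2\bigr)e^f\geq0
\quad\text{for }\varphi\in C_c^\infty(\Sigma),
\end{equation}
where $q=\Ric(\nu,\nu)+|\II|^2-\nabla^2f(\nu,\nu)+\nu(k)$. Choose a relatively
compact open set in $\Sigma$ that contains $\overline{\Sigma'}$ and has smooth,
possibly empty, boundary. On each of its components let $v>0$ be a first
Dirichlet eigenfunction of $-\Delta_f^\Sigma-q$. By \eqref{eq:variation},
$-\Delta_f^\Sigma v\geq qv$.

The Gauss equation $2\Ric(\nu,\nu)=\Sc-\Sc^\Sigma+H^2-|\II|^2$ and the identity
$\Delta f=\Delta^\Sigma f+H\nu(f)+\nabla^2f(\nu,\nu)$ yield
\[
2q=\Sc_f-\Sc_f^\Sigma+|\II|^2+\bigl(H+\nu(f)\bigr)^2+2\nu(k)
\geq\Sc_f-\Sc_f^\Sigma+k^2-2|\nu(k)|.
\]
Using \eqref{eq:split} and Lemma~\ref{lem:bubble}(ii), we conclude that
\begin{align*}
\cP^\Sigma(f,\bar h)+2q
&\geq\Sc_f+|\bar h|^2+k^2-2\bigl(\|d\bar h|_{T\Sigma}\|_\tr+|\nu(k)|\bigr)\\
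&\geq\cP(f,(\bar h,k))\geq\delta.\qedhere
\end{align*}
\end{proof}

\subsection{Cutting off the singular set}

Suppose that $S\neq\emptyset$. The next lemma, proved in
Section~\ref{sec:singular}, provides a cutoff function $\zeta$ and a weight $w$
that pays for it.

\begin{lemma}\label{lem:cutoff}
Let $U\subset N$ be an open neighborhood of $S$, and let $A,\eps>0$. There are
smooth functions $w>0$ and $0\leq\zeta\leq1$ on $N\setminus S$ such that $\zeta$
vanishes near $S$, $|d\zeta|^2\leq\eps w$, and at each point of $\Sigma$ one of
the following holds:
\begin{enumerate}
\item[(a)] $w\leq\eps$, $\zeta=1$ and $\Delta_f^\Sigma w\leq\eps w$;
\item[(b)] the point lies in $U$, and $\Delta_f^\Sigma w\leq-Aw$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:step}
There is an $(m-1)$-datum of degree $\pm\deg(a,X,0)$.
\end{lemma}

\begin{proof}
All derivatives in this proof are taken on $\Sigma$. For any function $\psi$,
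\begin{equation}\label{eq:weight}
\Sc^\Sigma_{f+\psi}=\Sc^\Sigma_f-2\Delta_f\psi-|\nabla\psi|^2.
\end{equation}
If $S=\emptyset$, take $\Sigma'=\Sigma$ in Lemma~\ref{lem:SY}. By
\eqref{eq:weight}, $\cP^\Sigma(f+\log v,\bar h)\geq\delta$ on $\Sigma\cap X$. So
$(\Sigma,g,f+\log v,b,\eta)$ is the required datum, by
Lemmas~\ref{lem:bubble}(i) and~\ref{lem:degree}.

Now let $S\neq\emptyset$. Since $b\neq0$ on $S$, there are a neighborhood $U$ of
$S$ on which $b\neq0$, and constants $c_1,C_1>0$, such that
\begin{equation}\label{eq:constants}
|\bar h|\geq c_1\ \text{ on }U\cap X,\qquad
\|d\bar h\|_\tr\leq|\bar h|^2+C_1\ \text{ on }\Sigma\cap X.
\end{equation}
For the second bound, note that $\|d\bar h\|_\tr\leq C\eta^{-3}$, while
$|\bar h|^2\geq c^2\eta^{-4}$ on $\Sigma\cap X\cap\{\eta\leq\tau\}$. Apply
Lemma~\ref{lem:cutoff} with $A=4C_1^2/c_1^2$ and with $\eps$ so small that
\[
16\sqrt\eps\leq c_1,\qquad \eps+2C_1\sqrt\eps<\delta.
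\]
The function $\eta\zeta$ has compact support in $\Sigma$. Let $\Sigma'$ be a
relatively compact open neighborhood of this support in $\Sigma$, and take $v$
from Lemma~\ref{lem:SY}. On $\Sigma'$ define
\[
\tilde f=f+\log v+\tfrac12\log w,\qquad
\tilde a=(\zeta^2+\sqrt w\,)\,b,\qquad \tilde\eta=\eta\zeta.
\]
We show that $(\Sigma',g,\tilde f,\tilde a,\tilde\eta)$ is the required datum.
Put $\tilde X=\{\tilde\eta>0\}$.

A point of $\partial\tilde X$ has $\eta=0$ or $\zeta=0$, so it lies in
$V\cap\Sigma$ or in $U$. In both cases $\tilde a\neq0$ there. Every zero of $b$
in $\Sigma\cap X$ lies outside $U$, hence has $\zeta=1$ and belongs to
$\tilde X$. Since $\tilde a$ is a positive multiple of $b$,
Lemma~\ref{lem:degree} gives $\deg(\tilde a,\tilde X,0)=\pm\deg(a,X,0)$.

It remains to check positivity on $\tilde X$. The new potential is
\[
\tilde h:=\tilde a/\tilde\eta^2=(1+\xi)\bar h,\qquad \xi:=\sqrt w/\zeta^2.
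\]
We have $|d\zeta|/\zeta\leq\xi|\bar h|/16$. Indeed, $d\zeta=0$ in case (a), and
in case (b) we have $|d\zeta|/\zeta\leq\sqrt\eps\,\xi$ and
$16\sqrt\eps\leq|\bar h|$. Since $d\xi=\xi(\frac12d\log w-2\,d\zeta/\zeta)$, it
follows that
\[
2|\bar h|\,|d\xi|\leq\xi|\bar h|\,|\nabla\log w|+\tfrac14\xi^2|\bar h|^2
\leq\tfrac12|\nabla\log w|^2+\tfrac34\xi^2|\bar h|^2.
\]
Together with \eqref{eq:leibniz} and \eqref{eq:constants}, this gives
\[
|\tilde h|^2-2\|d\tilde h\|_\tr\geq|\bar h|^2-2\|d\bar h\|_\tr
+\tfrac14\xi^2|\bar h|^2-2C_1\xi-\tfrac12|\nabla\log w|^2.
\]
On the other hand, \eqref{eq:weight} gives
\[
\Sc^\Sigma_{\tilde f}=\Sc^\Sigma_f-2\frac{\Delta_fv}{v}-\frac{\Delta_fw}{w}
+\tfrac12|\nabla\log w|^2+\bigl|\nabla\log v-\tfrac12\nabla\log w\bigr|^2.
\]
Adding the last two formulas and using Lemma~\ref{lem:SY}, we obtain
\[
\cP^\Sigma(\tilde f,\tilde h)\geq
\delta-\frac{\Delta_fw}{w}+\tfrac14\xi^2|\bar h|^2-2C_1\xi.
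\]
In case (a) we have $\xi\leq\sqrt\eps$, and the right side is at least
$\delta-\eps-2C_1\sqrt\eps>0$. In case (b) it is at least
$\delta+A+\frac14c_1^2\xi^2-2C_1\xi\geq\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:potential}]
Starting from a datum of nonzero degree, $m-1$ applications of
Lemma~\ref{lem:step} produce a $1$-datum of nonzero degree. This contradicts
Lemma~\ref{lem:base}.
\end{proof}

\section{A cutoff estimate for the singular set}\label{sec:singular}

We prove Lemma~\ref{lem:cutoff}. Put $\ell=m-1=\dim\Sigma$. Since
$S\neq\emptyset$, we have $\ell\geq7$ and $\mathcal H^{\ell-5}(S)=0$. Apart from
this, we use only that the mean curvature $H=k-\nu(f)$ of $\Sigma$ is bounded.
The weight will be a finite sum of negative powers of the ambient distance. The
same power serves as a kernel in \cite[Lemma~3.2]{Bi}; compare also \cite{BW}.

\begin{proof}[Proof of Lemma~\ref{lem:cutoff}]
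Fix a smooth function $\omega$ on $[0,\infty)$ with $0\leq\omega'\leq1$ and
$\omega(t)=t$ for small $t$, which is constant beyond half the injectivity radius
of $N$. For $y\in S$, put
\[
r_y=\omega(\dist(\cdot,y)),\qquad G_y=r_y^{3-\ell}.
\]
Then $r_y\leq\dist(\cdot,y)$, $|dr_y|\leq1$ and $\nabla^2(r_y^2/2)=g+O(r_y)$,
uniformly in $y$. For a function $u$ on $N$ we have
\[
\Delta_f^\Sigma u=\tr_{T\Sigma}\nabla^2u-H\nu(u)
+\langle\nabla^\Sigma f,\nabla^\Sigma u\rangle.
\]
Hence $\Delta_f^\Sigma(r_y^2/2)\geq\ell-Cr_y$, and
\begin{align*}
\Delta_f^\Sigma G_y
&=-(\ell-3)\,r_y^{1-\ell}
\Bigl(\Delta_f^\Sigma(r_y^2/2)-(\ell-1)|\nabla^\Sigma r_y|^2\Bigr)\\
&\leq-(\ell-3)(1-Cr_y)\,r_y^{-2}\,G_y.
\end{align*}
Considering small and large values of $r_y$ separately, we find a constant $C'$,
independent of $y$, such that
\begin{equation}\label{eq:G}
\Delta_f^\Sigma G_y\leq-2(A+\eps)G_y+C'\quad\text{on }\Sigma.
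\end{equation}

Cover the compact set $S$ by finitely many open balls $B_{\rho_i}(y_i)$ with
$y_i\in S$. We can make $\sigma:=\sum_i\rho_i^{\ell-5}$ as small as we please.
Put
\[
P=\sum_i\rho_i^{\ell-3}G_{y_i},\qquad G=\sum_i\rho_i^{\ell-5}G_{y_i},\qquad
K=\frac{9\ell^2}{\eps}.
\]
Let $\vartheta\colon\R\to[0,1]$ be smooth, with $\vartheta=1$ on
$(-\infty,\frac12]$, $\vartheta=0$ on $[1,\infty)$ and $|\vartheta'|\leq3$. Define
\[
\zeta=\vartheta(P),\qquad w=\tfrac\eps2+KG.
\]
Since $P=\sum_i(\rho_i/r_{y_i})^{\ell-3}$, the function $\zeta$ vanishes on all
the balls. Where $P<1$ we have $r_{y_i}>\rho_i$ for every $i$, so the
Cauchy--Schwarz inequality gives
\[
|dP|\leq\ell\sum_i\rho_i^{\ell-4}G_{y_i}\leq\ell\sqrt{PG}\leq\ell\sqrt G.
\]
Thus $|d\zeta|^2\leq9\ell^2G\leq\eps w$ everywhere.

Outside $U$, the functions $G_y$ with $y\in S$ are uniformly bounded. We may
therefore take $\sigma$ so small that
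\[
KG\leq\eps/2\ \text{ outside }U,\qquad KC'\sigma\leq\eps^2/2,\qquad
\max_i\rho_i^2\leq K/\eps.
\]
By \eqref{eq:G} and the inequality $w\geq\eps/2$,
\[
\Delta_f^\Sigma w\leq-2(A+\eps)KG+\eps w.
\]
At a point of $\Sigma$ where $KG\leq\eps/2$, we have $w\leq\eps$ and
$P\leq G\max_i\rho_i^2\leq\frac12$, so (a) holds. Any other point of $\Sigma$ lies
in $U$ and has $2KG>w$, so (b) holds.
\end{proof}

\end{document}
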